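# On the contribution of the Lyapunov exponents to the complexity of Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complexity $K(\Delta)$ of a random dynamical system is the least information per unit time that specifies its trajectory with an error never exceeding $\Delta$. For Langevin equations with additive white noise, earlier work identifies only the divergent part of $K$, which is that of free diffusion. We prove that the next term is one half of the sum of all the Lyapunov exponents, with a remainder that vanishes as a power of $\Delta$. The result holds in every dimension, for nonlinear and non-gradient drifts. In particular, contracting directions lower the complexity. The proof needs no knowledge of the optimal code. Gradient systems and the noisy Lorenz model are discussed as examples.

PACS numbers: 05.45.-a, 05.10.Gg, 89.70.Cf

## 1. Introduction

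In a deterministic chaotic system, the information needed to transmit a trajectory grows at a rate governed by the positive Lyapunov exponents. Loreto, Paladin and Vulpiani [1], continuing [2], proposed to keep this operational view when noise is present. They define the complexity as the mean information per unit time that specifies the trajectory within a tolerance $\Delta$, and they estimate it from the separation of two trajectories driven by different noises. For maps driven by a discrete process of entropy $h_s$, they argue that it equals

$$\tilde K=h_s+\lambda\,\theta(\lambda),\tag{1}$$

where $\lambda$ is the Lyapunov exponent at fixed noise and $\theta$ is the step function.

The opening examples of [1] are Langevin equations,

$$dX_t=b(X_t)\,dt+\sqrt{2\sigma}\,dW_t,\qquad X_t\in\mathbb R^d .\tag{2}$$

For these $h_s$ is infinite, and (1) does not say how the dynamics enters the complexity.

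The divergent part is understood. The law $K\sim\Delta^{-2}$ is reviewed by Gaspard and Wang [3]. Dereich and Scheutzow [4] proved that Brownian motion has a sharp coding constant $\kappa_d$ in the supremum norm. Its value is unknown, and they give $\pi/\sqrt8\le\kappa_1\le\pi$. Dereich [5] showed that the same constant governs diffusions. Recent work treats general Itô processes [6] and, in the $L^2$ norm, general martingales [7]. All these results concern the leading order, at which the drift is invisible.

For the *mean-square* error a finer statement exists. Binia, Zakai and Ziv [8] showed that the cost of the Gaussian process with the same covariance, minus the cost of the given process, tends to their relative entropy when this is finite. That comparison relies on special properties of Gaussian sources under quadratic error. The maximal error used in [1] has no such properties, and the problem is unsolved even for Brownian motion.

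Here we prove, for the maximal error, that

$$K(\Delta)=\frac{2\sigma\kappa_d^2}{\Delta^2}+\frac12\sum_{i=1}^d\lambda_i+o(1).$$

The first term takes the place of $h_s$ in (1). The second contains every exponent, whatever its sign. To our knowledge, no term beyond the leading one had been obtained for this problem.

Section 2 examines two simple arguments and their limits. Section 3 states the theorem and reduces it to a comparison with free diffusion on a finite window, which is carried out in Section 4. Section 5 treats examples, and Section 6 concludes.

## 2. The naive approach: restarts and volumes

### 2.1 Two realizations of the noise

The estimate in [1] starts two trajectories at distance $\delta_0$, measures the mean time $\bar\tau$ needed to reach distance $\Delta$, and minimizes $\bar\tau^{-1}\ln(\Delta/\delta_0)$.

For free diffusion on the line, $\bar\tau=(\Delta^2-\delta_0^2)/4\sigma$. The infimum over $\delta_0$ is therefore $2\sigma/\Delta^2$. The true rate is $2\sigma\kappa_1^2/\Delta^2$, with $\kappa_1^2\ge\pi^2/8>1$. Thus, for white noise, the restart rule has the right order but a wrong leading coefficient.

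### 2.2 Counting volumes

The map from noise to trajectory has the formal Jacobian $\exp(\frac12\int\nabla\!\cdot b\,dt)$, the familiar Onsager–Machlup term. If complexity counted cells of fixed volume in path space, the drift would shift it by $\frac12\langle\nabla\!\cdot b\rangle$.

This is only a heuristic. The map distorts a tube of radius $\Delta$ by a relative amount at least of order $\Delta^2$. Such a change of tolerance alters $K$ by $O(1)$, which is the size of the effect we seek. A proof has to use the symmetries of the tubes and almost no slack in the tolerance.

## 3. Complexity in Langevin equations

### 3.1 Definition and result

Information is measured in nats, and $D(\cdot\|\cdot)$ denotes relative entropy. For a random path $X$ on a finite interval and a side variable $L$, put

$$R_\Delta(X|L)=\inf\big\{I(X;Y|L):\ \sup_t|X_t-Y_t|\le\Delta\ \text{a.s.}\big\},$$

where $Y$ is a random càdlàg path and $|\cdot|$ is the Euclidean norm. Without side variable we write $R_\Delta(X)$, or $R_\Delta(P)$ if $X$ has law $P$. The complexity is

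$$K(\Delta)=\lim_{T\to\infty}T^{-1}R_\Delta(X_{[0,T]}).$$

The limit exists by subadditivity for a stationary process, and by superadditivity for Brownian motion.

This is the quantity meant in [1]. Indeed, by [9], if $I(X;Y)=I$, then $Y$ is a function of $X$ and of an independent variable $\Theta$, with $H(Y|\Theta)\le I+\ln(1+I)+C$. Fixing a good value of $\Theta$ gives a deterministic code. So $K/\ln2$ is the least mean number of bits per unit time.

By scaling, standard Brownian motion has $K(\Delta)=\kappa_d^2/\Delta^2$, where $\kappa_d$ is the constant of [4].

We assume that:

(a) $b$ is smooth, and $b$ and each of its derivatives grow at most polynomially;

(b) $X$ is a stationary solution of (2) with finite moments of all orders.

By Liouville's formula, the Lyapunov exponents at fixed noise satisfy

$$\Sigma:=\sum_{i=1}^d\lambda_i=E\,\nabla\!\cdot b(X_0).$$

**Theorem.** *Under (a) and (b), for fixed $\sigma>0$ and every $\eta>0$,*

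$$K(\Delta)=\frac{2\sigma\kappa_d^2}{\Delta^2}+\frac12\sum_{i=1}^d\lambda_i+O(\Delta^{2/7-\eta})\qquad(\Delta\to0).\tag{3}$$

A change of time unit allows us to take $2\sigma=1$ in the proof.

We use two standard facts. First, $R_\Delta(X|L)$ is the average of $R_\Delta$ over the conditional laws, and $R_\Delta$ is invariant under translation by a fixed path, reflection, and time-dependent rotation. Second, the chain rule gives [10]

$$R_\Delta(X|L)\le R_\Delta(X)\le R_\Delta(X|L)+I(X;L).\tag{4}$$

### 3.2 Reduction to a finite window

Let $r_T(\Delta)=R_\Delta(X_{[0,T]}|X_0)$.

**Lemma 1.** *For the solution of (2) and for Brownian motion, if $T\ge1$ and $0<\rho\le1$, then*

$$r_T(\Delta)\le TK(\Delta),\qquad TK(\Delta+\rho)\le r_T(\Delta)+C\ln(2T/\rho)+C\rho^2T .$$

*Proof.* Divide time into windows of length $T$. By the chain rule and the Markov property, each window contributes at least $r_T(\Delta)$ to $I(X;Y)$. This gives the first inequality.

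For the second, round $X_{jT}$ to a lattice point $q_j$ within distance $\rho$. The increments $q_{j+1}-q_j$ have entropy at most $C\ln(2T/\rho)$, by their second moments. Reproduce each path $\xi_j=X_{jT+\cdot}-X_{jT}$ separately, given $q_j$, and add $q_j$ to the result. By (4), the cost per window is

$$R_\Delta(\xi_0|q_0)\le r_T(\Delta)+I(\xi_0;X_0|q_0).$$

Let $X_0'$ be a conditionally independent copy of $X_0$ given $q_0$. Convexity of relative entropy and Girsanov's formula bound the last term by

$$\tfrac12E\int_0^T|b(X_t)-b(X_t+X_0'-X_0)|^2dt\le C\rho^2T.\qquad\square$$

**Proposition.** *Put $\varepsilon=\Delta^{3/7}$, $N=\lceil\varepsilon^{-3}\rceil$, $T=N\varepsilon^2$ and $\rho=\varepsilon^8$. For every $\eta>0$, uniformly in $\Delta'\in[\Delta/2,2\Delta]$,*

$$r_T^X(\Delta'+\rho)\le r_T^W(\Delta')+\tfrac12T\Sigma+O(\varepsilon^{-1/3-\eta}),$$

$$r_T^W(\Delta'+\rho)\le r_T^X(\Delta')-\tfrac12T\Sigma+O(\varepsilon^{-1/3-\eta}).$$

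The theorem follows. Since $T\sim\varepsilon^{-1}$, Lemma 1 and the Proposition give

$$\frac{\kappa_d^2}{(\Delta+2\rho)^2}-O(\varepsilon^{2/3-\eta})\le K(\Delta)-\frac\Sigma2\le\frac{\kappa_d^2}{(\Delta-2\rho)^2}+O(\varepsilon^{2/3-\eta}).$$

Finally, $\rho/\Delta^3=\varepsilon$ and $\varepsilon^{2/3}=\Delta^{2/7}$.

## 4. Comparison with free diffusion

We give the receiver a noisy observation of the path. The information in this observation can be computed, and it contains the term $\Sigma/2$. What remains to be coded will turn out to cost almost the same with and without drift. Conditioning on Gaussian observations is the idea of stochastic localization [11]. Noisy observations are also related to leading-order coding costs in [7].

### 4.1 Scales

Replace $X_t$ by $\varepsilon^{-1}X_{\varepsilon^2t}$, keeping the names $X$ and $b$. The window becomes $[0,N]$ and the slack $\rho$ becomes $\varepsilon^7$. The tolerance becomes $\delta'\in[\delta/2,2\delta]$, where $\delta=\varepsilon^{4/3}$. Moreover,

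$$|\nabla^kb(x)|\le C_k\,\varepsilon^{k+1}(1+|\varepsilon x|)^{C_k},\qquad E\,\nabla\!\cdot b(X_t)=\varepsilon^2\Sigma.\tag{5}$$

All information quantities in this section are conditional on $X_0$.

Write $A\prec a$ if $\|A\|_{L^p}\le C_{p,\eta}\,\varepsilon^{-\eta}a$ for all $p<\infty$ and $\eta>0$. This relation is preserved by products, and by maxima of polynomially many variables satisfying it uniformly. It implies that the event $|A|>\varepsilon^{-\eta}a$ has probability smaller than every power of $\varepsilon$.

By (b), $\sup_t|\varepsilon X_t|\prec1$. Also, $X$ is a Brownian motion plus a path with Lipschitz constant $\prec\varepsilon$.

Let $\mathcal H$ be the space of $H^1$ paths with $k_0=0$, with norm

$$\|k\|^2=\int_0^N(|\dot k|^2+|k|^2)\,dt$$

and dual norm $\|\cdot\|_*$. Note that $|k_t|\le\|k\|$. Let $\mathcal W$ be Wiener measure, and let

$$\Gamma_0\propto\exp\Big(-\tfrac12\int_0^N|h|^2dt\Big)\mathcal W$$

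be the centered Gaussian measure with Cameron–Martin space $\mathcal H$.

### 4.2 A noisy observer

Let $dL=X\,dt+dB$, with $B$ an independent Brownian motion.

**Lemma 2.** *For the solution of (2) and for Brownian motion,*

$$0\le I(X;L)+R_{\delta'}(X|L)-R_{\delta'}(X)\le\tfrac12N\delta'^2 .$$

*Proof.* The left inequality is (4). For the right one, let $Y$ be admissible and take $B$ independent of $(X,Y)$. Then

$$I(X;Y)=I(X;Y|L)+I(X;L)-I(X;L|Y).$$

Comparing $L$ with the output produced by the input $Y$ gives

$$I(X;L|Y)\le\tfrac12E\int|X-Y|^2dt\le\tfrac12N\delta'^2.\qquad\square$$

For a Brownian source, completing the square shows that the conditional law given $L$ is $\Gamma_0$ translated by

$$m_t=w(t)X_0+\int_0^N\mathcal G(t,s)\,dL_s .$$

Here

$$\mathcal G(t,s)=\frac{\sinh(t\wedge s)\cosh(N-t\vee s)}{\cosh N},\qquad w(t)=1-\int_0^N\mathcal G(t,s)\,ds=\frac{\cosh(N-t)}{\cosh N},$$

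and $\mathcal G$ is the reproducing kernel of $\mathcal H$. In particular,

$$R_{\delta'}(W|L)=R_{\delta'}(\Gamma_0).\tag{6}$$

We define $m$ by the same formula when the source is $X$. Then

$$m_t-X_t=w(t)(X_0-X_t)+\int_0^N\mathcal G(t,s)\big[(X_s-X_t)\,ds+dB_s\big],$$

and $\dot m_t$ is the same expression with $\dot w$ and $\partial_t\mathcal G$ in place of $w$ and $\mathcal G$. All these kernels decay exponentially, so

$$\sup_t\big(|m_t-X_t|+|\dot m_t|\big)\prec1 .\tag{7}$$

### 4.3 The action and its derivatives

The law of $X$ has density $e^S$ with respect to Brownian motion started at $X_0$, where

$$S(x)=\int_0^Nb(x)\circ dx-\int_0^NU(x)\,dt,\qquad U=\tfrac12|b|^2+\tfrac12\nabla\!\cdot b .$$

We read Stratonovich integrals as rough integrals [12]. They are then defined path by path, on a set of full measure invariant under $\mathcal H$-translations and reflection. With $F_{ij}=\partial_ib_j-\partial_jb_i$, the derivative of $S$ in a direction $k\in\mathcal H$ is

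$$S'(x)[k]=\int_0^Nk\cdot F(x)\circ dx-\int_0^Nk\cdot\nabla U(x)\,dt+k_N\cdot b(x_N).\tag{8}$$

**Lemma 3.** *Let $y$ be a random $C^1$ path satisfying the bound (7). Let $z$ be either $X-y$, or a $C^1$ path with $\sup_t(|z|+|\dot z|)\prec1$. Then, for $j=0,1,2,3$,*

$$\sup_{|s|\le1}\|\partial_s^jS'(y+sz)\|_*\prec\sqrt N\,\varepsilon^{\max(j+1,2)} .$$

*Proof.* Differentiate (8) $j$ times. The boundary term has dual norm $\prec\varepsilon^{j+1}$, which is within the stated bound.

Every other term has the form $\int k\cdot dZ$, with $dZ=\Theta(y,z)\circ d\zeta$ and $\zeta\in\{t,y,z\}$. Here $\Theta$ is a derivative of $F$ or $\nabla U$ at $y+sz$, applied to copies of $z$. By (5), its $C^2$ norm near the range of $(y,z)$ is $\prec\varepsilon^{\max(j+1,2)}$.

Fix $\alpha\in(1/3,1/2)$. On a unit interval, the rough integral of a one-form is bounded by its $C^2$ norm times a polynomial in the $\alpha$-Hölder rough path norm [12, Ch. 4]. This estimate is pathwise, so $y$ may anticipate $X$. The rough path norm of $(t,y,z)$ is $\prec1$, because this path consists of Brownian motion and Lipschitz paths.

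Thus $Z$ has oscillation at most some $A\prec\varepsilon^{\max(j+1,2)}$ on every unit interval. Integration by parts on each interval, followed by the Cauchy–Schwarz inequality, gives $|\int k\cdot dZ|\le CA\sqrt N\|k\|$. $\square$

We shall use Gross's logarithmic Sobolev inequality [13]. If a Gaussian measure $\Gamma$ has Cameron–Martin norm at least $\|k\|/\sqrt2$, then for a probability density $f$,

$$D(f\Gamma\|\Gamma)\le E_{f\Gamma}\|(\ln f)'\|_*^2 .\tag{9}$$

### 4.4 The information in the observation

Write $I_X$ and $I_W$ for the information carried by $L$ about the two sources.

**Lemma 4.** *We have $I_X-I_W-\frac12T\Sigma\prec1$.*

*Proof.* Let $\hat X$ be the Kalman filter designed for the Brownian source:

$$d\hat X=p_t(dL-\hat X\,dt),\qquad p_t=\tanh t,\qquad\hat X_0=X_0 .$$

Put $e=X-\hat X$. Let $Q$ be the joint law of source and observation in the Brownian case. As in Duncan's formula and its mismatched version [14], Girsanov's theorem gives

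$$I_X=\tfrac12\int_0^NE|e_t|^2dt-D(P_L\|Q_L).$$

By the chain rule,

$$D(P_L\|Q_L)=\tfrac12NE|b(X_0)|^2-E\,D(P_{X|L}\|Q_{X|L}).$$

The density of $P_{X|L}$ with respect to $Q_{X|L}$ is proportional to $e^S$. By (9) and Lemma 3, the last term is at most $E\|S'(X)\|_*^2\prec\varepsilon$.

Now $e=e^0+f$, where

$$e_t^0=\int_0^t\frac{\cosh s}{\cosh t}\,(dW_s-p_s\,dB_s),\qquad f_t=\int_0^t\frac{\cosh s}{\cosh t}\,b(X_s)\,ds .$$

For the Brownian source $f=0$, so $I_W=\frac12\int E|e^0_t|^2dt$.

By (5), $f_t=p_tb(X_t)+O(\varepsilon^2)$ in $L^2$. Hence

$$E|f_t|^2=p_t^2\,E|b(X_0)|^2+O(\varepsilon^3).$$

For the cross term, put $\gamma(s)=E[e_s^0\cdot b(X_s)]$. Itô's formula and (5) give

$$\dot\gamma=-p\gamma+\varepsilon^2\Sigma+O(\varepsilon^3),\qquad\gamma(0)=0 .$$

Thus $\gamma(s)=(\varepsilon^2\Sigma+O(\varepsilon^3))\tanh s$. Conditioning $e^0_t$ on the past up to time $s$, we obtain

$$2E[e^0_t\cdot f_t]=2\int_0^t\frac{\cosh^2s}{\cosh^2t}\,\gamma(s)\,ds=p_t^2\varepsilon^2\Sigma+O(\varepsilon^3).$$

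Since $\int_0^Np_t^2dt=N-\tanh N$, the terms in $E|b|^2$ cancel up to $O(\varepsilon^2)$. What remains is $\frac12N\varepsilon^2\Sigma+O(N\varepsilon^3)$, and $N\varepsilon^3=O(1)$. $\square$

### 4.5 What remains after the observation

**Lemma 5.** *There is a deterministic $\mathcal E\prec\varepsilon^{-1/3}$ such that*

$$R_{\delta'+\varepsilon^7}(X|L)\le R_{\delta'}(\Gamma_0)+\mathcal E,\qquad R_{\delta'+\varepsilon^7}(\Gamma_0)\le R_{\delta'}(X|L)+\mathcal E .$$

*Proof.* We remove in turn the linear, quadratic and cubic parts of the action, and then bound the effect of the rest.

**Step 1: the linear part is a translation.** Let $a\in\mathcal H$ represent $S'(m)$, that is,

$$a_t=\int_0^N\mathcal G(t,s)\big(F(m_s)\dot m_s-\nabla U(m_s)\big)ds+\mathcal G(t,N)\,b(m_N).$$

Then $\sup_t(|a|+|\dot a|)\prec\varepsilon$. Put $c=m+a$ and $h=X-c$. The path $c$ is determined by $(X_0,L)$ and satisfies the bound (7).

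Given $L$, the law of $X-m$ is proportional to $e^{S(m+\cdot)}\Gamma_0$. By the Cameron–Martin formula, the conditional law $P$ of $h$ is therefore

$$P\propto\exp\big(S(c+h)-S'(m)[h]\big)\,\Gamma_0 .$$

**Step 2: the quadratic part.** Let $\mathcal B$ be the Hessian of $S$ at $c$. From (8),

$$\mathcal B(h,h)=\int_0^Nh\cdot F(c)\,dh+\int_0^Nh\cdot M_th\,dt+h_N\cdot\nabla b(c_N)h_N ,$$

with $M_t$ symmetric and $\sup_t\|M_t\|\prec\varepsilon^3$. The Itô and Stratonovich integrals agree here, since $F$ is antisymmetric. Define

$$\Gamma\propto e^{\mathcal B(h,h)/2}\,\Gamma_0,\qquad g(h)=S(c+h)-S'(m)[h]-\tfrac12\mathcal B(h,h),$$

so that $P\propto e^g\,\Gamma$.

Let $O_t$ be the orthogonal matrices solving $\dot O=-\frac12F(c)O$ with $O_0=\mathbb 1$, and put $u=O^{\mathsf T}h$. Under the measure

$$\exp\Big(\tfrac12\int h\cdot F\,dh-\tfrac18\int|Fh|^2dt\Big)\mathcal W,$$

the path $h$ has drift $-\frac12Fh$, so $u$ is a Brownian motion. Hence, under $\Gamma$, the law of $u$ is

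$$\Gamma_V\propto\exp\Big(-\tfrac12\int_0^Nu\cdot(\mathbb 1+V_t)u\,dt-\tfrac12u_N\cdot V_*u_N\Big)\mathcal W .$$

Here $V_t=-O_t^{\mathsf T}(M_t+\frac14F^{\mathsf T}F)O_t$, and $V_*$ is the symmetric part of $-O_N^{\mathsf T}\nabla b(c_N)O_N$. Therefore

$$v:=\sup_t\|V_t\|\prec\varepsilon^3,\qquad v_*:=\|V_*\|\prec\varepsilon^2 .$$

Let $\mathcal A$ be the event that $v,v_*\le\frac14$ and $|\mathcal B(k,k)|\le\frac12\|k\|^2$ for all $k\in\mathcal H$. It is determined by $(X_0,L)$, and its complement has probability smaller than every power of $\varepsilon$. We work on $\mathcal A$ until the end of Step 4. There $\Gamma$ and $\Gamma_V$ are centered Gaussian measures with bounded variances, and (9) applies to $\Gamma$.

Observe $u\sim\Gamma_V$ in white noise with precision $v\mathbb 1-V_t$, and observe $u_N$ in Gaussian noise with precision $v_*\mathbb 1-V_*$. The conditional law is a translate of the measure $\Gamma_+$ obtained by putting $V_t=v\mathbb 1$ and $V_*=v_*\mathbb 1$. These observations carry information at most $C(Nv+v_*)$.

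The same argument leads from $\Gamma_0$ to the same $\Gamma_+$. By (4) and rotation invariance, at every tolerance,

$$|R(\Gamma)-R(\Gamma_0)|\le C(Nv+v_*)\prec1 .\tag{10}$$

**Step 3: the cubic part is removed by reflection.** Let $\bar P$ be the average of $P$ and its image under $h\mapsto-h$. Applying (4) with the sign as side variable gives, at every tolerance,

$$R(P)\le R(\bar P)\le R(P)+\ln2 .\tag{11}$$

We show that $\bar P$ is much closer to $\Gamma$ than $P$ is. Split $g=g_e+g_o$ into even and odd parts, and put $A(s)=S'(c+sh)$. Since $\mathcal B(h,\cdot)=\partial_sA(0)$,

$$g_e'(h)=\tfrac12\big(A(1)-A(-1)\big)-\partial_sA(0),$$

$$g_o'(h)=\Big[\tfrac12\big(A(1)+A(-1)\big)-A(0)\Big]+\big[S'(c)-S'(m)\big].$$

Use Taylor's formula and Lemma 3, with $(y,z)=(c,h)$ and, for the last bracket, with $(y,z)=(m,a/\varepsilon)$. This gives

$$\|g_e'(h)\|_*^2\prec N\varepsilon^8\sim\varepsilon^5,\qquad\|g_o'(h)\|_*^2\prec N\varepsilon^6\sim\varepsilon^3 .$$

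By (9), $E[1_{\mathcal A}D(P\|\Gamma)]\prec\varepsilon^3$.

Put $\tau=\tanh g_o(h)$, so that $dP/d\bar P=1+\tau$. Since $d\bar P/d\Gamma$ is even,

$$D(P\|\Gamma)=D(P\|\bar P)+D(\bar P\|\Gamma).$$

Also, because $\tau$ is odd,

$$D(P\|\bar P)=\tfrac12E_{\bar P}\big[(1+\tau)\ln(1+\tau)+(1-\tau)\ln(1-\tau)\big]\ge\tfrac12E_P\tau^2 .$$

Hence $E[1_{\mathcal A}\tau^2]\prec\varepsilon^3$.

The density of $\bar P$ is proportional to $e^{g_e}\cosh g_o$. Its logarithmic derivative is $g_e'+\tau g_o'$. Even functions have the same mean under $P$ and $\bar P$, so (9) yields

$$E[1_{\mathcal A}D(\bar P\|\Gamma)]\le2E\big[1_{\mathcal A}\big(\|g_e'\|_*^2+\tau^2\|g_o'\|_*^2\big)\big]\prec\varepsilon^5+\varepsilon^6 .\tag{12}$$

**Step 4: small relative entropy implies a small difference of costs.** We work in the rotated frame, keeping the name $\bar P$. By Itô's and Girsanov's formulas, $\Gamma_V$ is the law of $du=-\Pi_tu\,dt+dW$, where

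$$\dot\Pi=\Pi^2-(\mathbb 1+V_t),\qquad\Pi_N=V_* .$$

Comparison with scalar Riccati equations shows that $-\frac14\le\Pi_t\le2$, and that $\Pi_t\ge0$ for $t\le N-1$. The forward propagator of $\dot x=-\Pi_tx$ therefore has norm at most $2$.

Divide $[0,N]$ into $n=\lceil N/\delta^2\rceil$ equal cells. The map $u\mapsto u_t+\int_0^t\Pi_su_s\,ds$ is a bijection. Under $\Gamma_V$, the increment paths of its image on the different cells are independent.

Marton's inequality [15] states that if $\nu$ is a product of $n$ probability measures, any $\pi$ can be coupled with $\nu$ so that the expected number of differing coordinates is at most $\sqrt{nD(\pi\|\nu)/2}$. Use it to couple $u\sim\bar P$ with $u'\sim\Gamma_V$. Call a cell *bad* if the two increment paths differ on it, and let $J$ be the number of bad cells. Since $n\sim\varepsilon^{-17/3}$, (12) gives

$$E[1_{\mathcal A}J]\prec\sqrt{n\,\varepsilon^5}\sim\varepsilon^{-1/3}.\tag{13}$$

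On every other cell, $u-u'$ solves $\dot x=-\Pi_tx$ exactly.

Let $Y'$ reproduce $u'$ within $\delta'$, and draw it from $u'$ alone. For each bad cell, send in addition:

- its index;
- a description of $u$ on that cell, with error at most $\delta/2$;
- the value of $u-u'$ at its right end, with error at most $\varepsilon^7/2$.

On bad cells the receiver uses the description. Elsewhere it adds to $Y'$ the solution of $\dot x=-\Pi_tx$ started from the last value received, or zero before the first bad cell. The error never exceeds $\delta'+\varepsilon^7$.

It remains to bound the length of this message. Both $u$ and $u'$ have supremum $\prec1$. For every $\alpha<1/2$, their $\alpha$-Hölder norms on unit intervals are also $\prec1$. If this norm is $A_\alpha$, a cell can be cut into at most $1+(4A_\alpha)^{1/\alpha}\delta^{2-1/\alpha}$ equal parts on which the oscillation is at most $\delta/4$. We round one value in each part to within $\delta/4$.

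Since $\alpha$ is arbitrarily close to $1/2$, the three items have a prefix-free description of length at most some $\ell\prec1$, simultaneously for all cells. Splitting according to whether $\ell\le\varepsilon^{-\eta}$, and using (13) and $J\le n$, we get $E[1_{\mathcal A}J\ell]\prec\varepsilon^{-1/3}$.

The resulting reproduction $Y$ satisfies $I(u;Y)\le I(u';Y')+H(\text{message})$. Consequently,

$$R_{\delta'+\varepsilon^7}(\bar P)\le R_{\delta'}(\Gamma)+\mathcal E',\qquad E[1_{\mathcal A}\mathcal E']\prec\varepsilon^{-1/3}.$$

Exchanging $u$ and $u'$ gives the same inequality with $\bar P$ and $\Gamma$ exchanged. Together with (10) and (11), this proves the required bounds on $\mathcal A$.

Off $\mathcal A$, describe every cell directly. This has length $\prec n$, for $P$ as for $\Gamma_0$, so its contribution to the expectation is smaller than every power of $\varepsilon$. $\square$

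### 4.6 Proof of the Proposition

Since $N\delta^2\sim\varepsilon^{-1/3}$, Lemmas 2 and 5 and equation (6) give

$$R_{\delta'+\varepsilon^7}(X)\le I_X+R_{\delta'}(\Gamma_0)+\mathcal E\le R_{\delta'}(W)+(I_X-I_W)+O(\varepsilon^{-1/3-\eta}).$$

In the other direction,

$$R_{\delta'+\varepsilon^7}(W)\le I_W+R_{\delta'}(X|L)+\mathcal E\le R_{\delta'}(X)-(I_X-I_W)+O(\varepsilon^{-1/3-\eta}).$$

Lemma 4 evaluates $I_X-I_W$. Returning to the original units proves the Proposition, and with it the Theorem. $\square$

## 5. The case of gradient systems and of the Lorenz model

### 5.1 Gradient systems

Let $b=-\nabla\Phi$, with stationary density proportional to $e^{-\Phi/\sigma}$. Integration by parts gives $\Sigma=-\sigma^{-1}\langle|\nabla\Phi|^2\rangle$, so

$$K(\Delta)=\frac{2\sigma\kappa_d^2}{\Delta^2}-\frac{\langle|\nabla\Phi|^2\rangle}{2\sigma}+O(\Delta^{2/7-\eta}).$$

Here $F=0$ and the rotation in Step 2 is trivial. That rotation is the only place where the Euclidean norm is needed. For gradient systems the theorem therefore holds for any norm on $\mathbb R^d$, with the corresponding Brownian constant.

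For the double well $\Phi=-x^2/2+x^4/4$ of [1], the constant term is $\frac12(1-3\langle x^2\rangle)<0$. The negative exponent does not make the motion predictable, as [1] stresses, but it does shorten its description.

In one dimension the unknown $\kappa_1$ can be eliminated by using two tolerances:

$$\lambda=\frac23\lim_{\Delta\to0}\big[4K(2\Delta)-K(\Delta)\big].$$

The Lyapunov exponent at fixed noise is thus determined by the complexity, although the latter is defined without reference to the noise realization.

### 5.2 The noisy Lorenz model

Take the Lorenz equations with parameters $10$ and $8/3$, a constant Rayleigh number $\mathcal R$, and independent noises of equal strength on the three variables. The Lyapunov function $x^2+y^2+(z-\mathcal R-10)^2$ gives assumption (b). Since $\nabla\!\cdot b=-41/3$,

$$K(\Delta)=\frac{2\sigma\kappa_3^2}{\Delta^2}-\frac{41}{6}+O(\Delta^{2/7-\eta})$$

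for every $\mathcal R$. Regular and chaotic regimes therefore have the same complexity at fine tolerance, up to a vanishing error. This is an exact counterpart of the numerical observation in [1] that systems with largest exponents of opposite sign can produce very similar signals.

## 6. Conclusions

For Langevin equations, the complexity introduced in [1] splits, up to a vanishing error, into a noise term and a dynamical term. The noise term is that of free diffusion. The dynamical term is $\frac12\sum_i\lambda_i$, and differs in two ways from the one in (1): negative exponents contribute, and the weight is one half.

The theorem concerns $\Delta\to0$ at fixed $\sigma$, and its remainder is not uniform as $\sigma\to0$. It does not cover the opposite regime, also studied in [1], where the noise is far below the tolerance and intermittency matters. The exponent $2/7$ comes from balancing Lemmas 2 and 5, and we do not claim it is optimal. The value of $\kappa_d$, and the constant term for degenerate or state-dependent noise, are not determined here.
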